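\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[Pivot rules for totally nonnegative linear programs]
{Polynomial pivot rules for totally nonnegative linear programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is a long-standing problem to find a pivot rule for which the simplex method takes polynomially many steps. The same question arises for the exchange methods of approximation theory. There the coefficient matrix typically has nonnegative maximal minors, as do Vandermonde and spline collocation matrices. Linear programs of this kind already include the Klee--Minty cubes.

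We solve the problem for linear programs whose $k\times n$ coefficient matrix, with the objective appended as a last column, has nonnegative maximal minors. The upper and lower bounds are arbitrary. We give a simplex rule which reaches an optimum from any vertex in at most $2(k-1)(n-k)+k$ pivots, and an exchange rule which needs no starting vertex and makes at most $2k(n-k)$ exchanges. As an application, a best uniform approximation on $n$ points by polynomials of degree less than $k$ can be computed exactly with $O(k^2n^3\log n)$ arithmetic operations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A $k$-dimensional subspace $V\subseteq\R^n$ is \emph{totally nonnegative} if it is the row span of a matrix whose maximal minors are all nonnegative. Such subspaces form the totally nonnegative Grassmannian \cite{Postnikov}. They also occur throughout approximation theory: polynomials, splines with fixed knots, and exponential sums with fixed exponents, sampled at $n$ points of the line, all give examples \cite{Karlin68,deBoor}. The basic computational problem about such a space is to find an element between given bounds, and to optimize over the polyhedron
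\[
P=\{x\in V \mid \ell_i\le x_i\le u_i \text{ for } i=1,\dots,n\}.
\]
The classical tools are the simplex method and the exchange method of Remez \cite{Remez}. Stiefel \cite{Stiefel} explained that the second is a form of the first.

Both methods need a rule for choosing the next step, and it is natural to ask for a rule which takes polynomially many steps in the worst case. For general linear programs this question goes back to Klee and Minty \cite{KM}, and to our knowledge it is open. Randomized subexponential rules are known \cite{Kalai,MSW}. Polynomial bounds are known for network flows \cite{Orlin}, for Markov decision problems with a fixed discount factor \cite{Ye}, and for matrices whose subdeterminants or curvature are polynomially bounded \cite{DH}. Totally nonnegative subspaces satisfy no such numerical restriction. Nor does total nonnegativity rescue the usual rule, since the Klee--Minty examples have this property (Example \ref{ex:KM}). For exchange methods on a finite set, the analyses that we know prove finite termination or convergence, but no polynomial bound on the number of steps in terms of $k$ and $n$; see for instance \cite{APS,MZO}.

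In this paper we give polynomial rules for totally nonnegative programs. Call an objective \emph{admissible} if the maximal minors stay nonnegative when it is appended to the matrix as a last column. After a cyclic relabeling, any one of the functions $\pm x_i$ is admissible. The following statement collects Theorems \ref{th:exchange}, \ref{th:simplex} and \ref{th:cheb}.

\begin{theorem*}
Let $V\subseteq\R^n$ be totally nonnegative of dimension $k$, and let $\ell\le u$ be arbitrary vectors in $\R^n$.
\begin{itemize}
\item There is a simplex rule which, from any vertex of $P$, maximizes an admissible objective in at most $2(k-1)(n-k)+k$ pivots. Degenerate pivots are included in this count.
\item There is an exchange rule which, after at most $2k(n-k)$ exchanges, either maximizes an admissible objective over $P$ or proves that $P$ is empty.
\item A best weighted uniform approximation from $V$ to any vector of $\R^n$ can be computed exactly with $O(k^2n^2\log n)$ exchanges.
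\end{itemize}
\end{theorem*}

The first two rules have a common feature: each active constraint is replaced by a neighboring one, and changes its direction of travel at most once. Here is a small instance of the exchange rule.

\begin{example}\label{ex:intro}
We look for the steepest line whose values at $1,2,3,4$ lie between
\[
\ell=(0,3,2,1)\quad\text{and}\quad u=(4,5,8,7).
\]
For $i<j$ let $x^{ij}$ be the line through $(i,\ell_i)$ and $(j,u_j)$. We start with $x^{12}=(0,5,10,15)$. It is too high at $3$, so we pass to $x^{13}=(0,4,8,12)$. This line satisfies the first three pairs of bounds but is too high at $4$, so we rotate it towards $x^{14}$. On the way it meets the lower bound at $2$, and $2$ replaces $1$. The resulting line $x^{24}=(1,3,5,7)$ is feasible and optimal. In the sequence
\[
12\longrightarrow13\longrightarrow14\longrightarrow24
\]
each step moves one index to the right.
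\end{example}

We draw several consequences. The graph of $P$ has diameter $O(k^2n)$ (Corollary \ref{cor:diam}). By duality, we get a polynomial simplex rule for \emph{every} objective on a family of polyhedra with exponentially many vertices (Corollary \ref{cor:dual}). Finally, one can decide with $O(kn^2)$ arithmetic operations whether a polynomial of degree less than $k$ passes through $n$ given vertical segments (Proposition \ref{prop:cost}).

Our rules combine several older ideas. That extremal solutions touch the two bounds alternately is Karlin's ``snake theorem'' \cite{Karlin63}. The monotone motion of nodes is familiar from canonical representations in moment problems \cite{KN}. Pr\'ekopa \cite{Prekopa} used total positivity to describe the dual feasible bases of discrete moment problems. For straight lines, our exchange rule is essentially O'Rourke's algorithm \cite{ORourke}. Following a parametric path \cite{GS} and adding constraints one at a time \cite{AKS} are standard techniques, and the passage from feasibility to best approximation is Megiddo's parametric search \cite{Megiddo}. What we add is an order of processing for which total nonnegativity bounds the number of pivots in every dimension.

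A strongly polynomial algorithm for all linear programs was announced by OpenAI in 2026. See \cite{SP} for an account, and for a version with the operation count $O(nm^2+m^{50})$. Strongly polynomial solvability of the problems above is therefore not new in itself. That approach builds on lattice basis reduction and, as far as we know, gives no pivot rule. Our contributions are the pivot bounds and the low-degree operation counts which follow from them. We do not solve the pivot rule problem for general linear programs. Remark \ref{rem:open} lists two questions which remain even for totally nonnegative ones.

Section \ref{sec:background} fixes notation and records the sign properties that we need. Section \ref{sec:main} defines the two rules and states the main theorems, which are proved in Sections \ref{sec:exchange} and \ref{sec:simplex}. Section \ref{sec:cheb} treats operation counts and best approximation.

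\section{Background on totally nonnegative linear programs}\label{sec:background}

\subsection{Matrices, bounds and objectives}

Fix $1\le k\le n$ and write $[n]=\{1,\dots,n\}$. Let $A$ be a real $k\times n$ matrix of rank $k$, with columns $A_1,\dots,A_n$ and row span $V$. For a $k$-subset $I$, let $\Delta_I$ be the minor in the columns $I$, taken in increasing order. We call $I$ a \emph{basis} if $\Delta_I\neq0$. We abbreviate $I\cup\{p\}$ and $I\setminus\{p\}$ to $I\cup p$ and $I\setminus p$.

\begin{definition}
The matrix $A$ is \emph{$\Delta$-nonnegative} if $\Delta_I\ge0$ for all $I$, and \emph{$\Delta$-positive} if $\Delta_I>0$ for all $I$. An \emph{objective} is a further column $A_{n+1}\in\R^k$. Its value at $x=zA\in V$ is $x_{n+1}:=zA_{n+1}$. It is \emph{admissible} if $(A\mid A_{n+1})$ is $\Delta$-nonnegative.
\end{definition}

From now on $A$ is $\Delta$-nonnegative. We are given bounds $\ell_i\le u_i$, with $\ell_i\in\R\cup\{-\infty\}$ and $u_i\in\R\cup\{+\infty\}$, and we put $P=\{x\in V\mid \ell\le x\le u\}$. A \emph{side} is a sign $s=\pm1$. Write $\beta_i^+=u_i$ and $\beta_i^-=\ell_i$. A point $x$ \emph{touches} the index $i$ on side $s$ if $x_i=\beta_i^s$, and \emph{violates} it on side $s$ if $sx_i>s\beta_i^s$.

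\begin{lemma}\label{lem:coordinate}
For any $p\in[n]$ and any side $s$, the problem of maximizing $sx_p$ over $P$ becomes a problem with a $\Delta$-nonnegative matrix and an admissible objective, after relabeling the coordinates cyclically and changing some of their signs.
\end{lemma}

\begin{proof}
Moving the last column to the front and multiplying it by $(-1)^{k-1}$ only permutes the maximal minors. So we may assume that $p=n$, and then $A_{n+1}=A_n$ is admissible. For $s=-1$ we first replace $x$ by $-x$ and $(\ell,u)$ by $(-u,-\ell)$.
\end{proof}

\begin{example}\label{ex:matrix}
Let $M$ be an $m\times k$ matrix, and let $c\in\R^k$. Suppose that all minors of all orders of $\binom{M}{c^T}$ are nonnegative. Put
\[
A=\bigl((-1)^{k-1}e_k,\ \dots,\ -e_2,\ e_1\mid M^T\bigr),\qquad A_{n+1}=c,\qquad n=m+k.
\]
Expanding along the unit columns shows that each maximal minor of $(A\mid c)$ is $1$ or a minor of $\binom{M}{c^T}$. Our setting therefore includes the programs
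\[
\max\{c^Tz\mid \ell\le Mz\le u,\ \ \ell'\le z\le u'\}
\]
with arbitrary bounds.
\end{example}

\begin{example}\label{ex:KM}
The Klee--Minty program, in the form given in \cite{Chvatal}, maximizes $\sum_j10^{k-j}z_j$ subject to $z\ge0$ and
\[
2\sum_{j<i}10^{i-j}z_j+z_i\le100^{i-1}\qquad(1\le i\le k).
\]
Dantzig's rule takes $2^k-1$ pivots on it. Up to positive scalings of rows and columns, $\binom{M}{c^T}$ consists of the first $k$ columns of $(1+N)(1-N)^{-1}$, where $N$ is the lower shift matrix of order $k+1$. This is a product of bidiagonal matrices with nonnegative entries. By the Cauchy--Binet formula its minors are nonnegative, so Example \ref{ex:matrix} applies.
\end{example}

\subsection{Edges and certificates}

For a set $K$ of indices and an index $p$, put
\[
\eps(K,p)=(-1)^{|\{j\in K\,\mid\, j>p\}|}.
\]
For $J=\{j_1<\dots<j_{k-1}\}\subset[n]$, define $d^J\in V$ by $d^J_p=\det(A_{j_1},\dots,A_{j_{k-1}},A_p)$. This vector vanishes on $J$, and
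\begin{equation}\label{eq:edge}
d^J_p=\eps(J,p)\,\Delta_{J\cup p}\qquad\text{for }p\in[n+1]\setminus J.
\end{equation}
Thus motion in the direction $d^J$ changes $x_p$ only if $J\cup p$ is a basis, and then moves it towards the side $\eps(J,p)$. It never decreases an admissible objective. For every $(k+1)$-subset $R\subseteq[n+1]$, Cramer's rule gives
\begin{equation}\label{eq:circuit}
\sum_{i\in R}\eps(R,i)\,\Delta_{R\setminus i}\,x_i=0\qquad\text{for all }x\in V.
\end{equation}

\begin{definition}
A \emph{signed basis} is a basis $I\subseteq[n]$ with a side $\sigma_i$ for each $i\in I$, such that each $\beta_i^{\sigma_i}$ is finite. Its \emph{point} is the unique $x\in V$ which touches each $i\in I$ on side $\sigma_i$. The signed basis is \emph{feasible} if its point lies in $P$. An index $i\in I$ is \emph{aligned} if $\sigma_i=\eps(I,i)$. When all indices are aligned, we denote the point by $x^I$.
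\end{definition}

The vertices of $P$ are exactly the points of the feasible signed bases.

\begin{lemma}\label{lem:certificate}
\leavevmode
\begin{enumerate}
\item If $x^I\in P$, then $x^I$ maximizes every admissible objective over $P$.
\item Suppose that the point $x$ of a signed basis $I$ violates an index $t\notin I$ on side $s$. Give $t$ the side $s$. If the sides alternate along $I\cup t$, then $P$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply \eqref{eq:circuit} to $R=I\cup\{n+1\}$. It gives
\begin{equation}\label{eq:objective}
\Delta_I\,x_{n+1}=\sum_{i\in I}\Delta_{R\setminus i}\,\eps(I,i)\,x_i\qquad(x\in V).
\end{equation}
The point $x^I$ maximizes each term on the right over $P$.

For (2), put $R=I\cup t$ and $\sigma_t=s$. Since the sides alternate, \eqref{eq:circuit} gives
\[
\sum_{i\in R}\Delta_{R\setminus i}\,\sigma_i(x_i-x_i')=0\qquad\text{for all }x'\in V.
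\]
If $x'\in P$, then every term is nonnegative and the term $i=t$ is positive. This is impossible.
\end{proof}

\subsection{References and exchanges}

\begin{definition}
A \emph{reference} is a $k$-subset $K\subseteq[n]$ in which each $i$ carries the side $\eps(K,i)$. It need not be a basis. The \emph{neighbors} of $q\notin K$ are the nearest elements of $K$ on its left and on its right, when they exist. To \emph{exchange $(q,s)$ into $K$} is to replace the neighbor of side $s$ by $q$. If $q$ has no neighbor of side $s$, the exchange \emph{fails}.
\end{definition}

\begin{lemma}\label{lem:neighbor}
Consider the exchange of $(q,s)$ into $K$.
\begin{enumerate}
\item If it succeeds, it replaces the left neighbor when $s=\eps(K,q)$, and the right neighbor otherwise. In the new reference $q$ has side $s$, and the other elements keep their sides.
\item If it fails, and we give $q$ the side $s$, then the sides alternate along $K\cup q$.
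\end{enumerate}
\end{lemma}

\begin{proof}
A left neighbor has side $\eps(K,q)$, and a right neighbor has side $-\eps(K,q)$. Replacing a neighbor by $q$ does not change the position of any element within the ordered set. This proves (1). If the exchange fails, then $q$ has just one neighbor, and its side is $-s$. This proves (2).
\end{proof}

\section{The main result: two polynomial pivot rules}\label{sec:main}

\subsection{The exchange rule}

The first rule enforces the bounds from left to right. It keeps a reference $K$, a set $S$ of indices already enforced, and a point $x\in V$.

\begin{definition}[Exchange rule]\label{def:exchange}
Start with a basis $K_0$, and put $K=S=K_0$ and $x=x^{K_0}$. For each $t\in[n]\setminus K_0$, in increasing order, perform the following \emph{stage $t$}.
\begin{enumerate}
\item If $x$ does not violate $t$, go to step (4). Otherwise let $s$ be the side on which it does, and exchange $(t,s)$ into $K$.
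\item Put $J=K\setminus t$. Replace $x$ by $x-\tau d^J$, where $\tau\ge0$ is as large as possible subject to two conditions: the new point violates no index of $S$, and it satisfies $sx_t\ge s\beta_t^s$. If now $x_t=\beta_t^s$, go to step (4).
\item Choose $p\in S$ such that $d_p^J\ne0$ and $x$ touches $p$ on the side $-\eps(J,p)$. Exchange $(p,-\eps(J,p))$ into $K$, and return to step (2).
\item Add $t$ to $S$.
\end{enumerate}
If an exchange fails, stop and report that $P$ is empty. Otherwise return $x$ after the last stage.
\end{definition}

\begin{theorem}\label{th:exchange}
Assume that all bounds are finite, or else that $A$ is $\Delta$-positive and $x^{K_0}$ is defined. Then the exchange rule is well defined and makes at most $2k(n-k)$ successful exchanges, and at most $k(n-k)$ if $K_0=[k]$. Either it reports correctly that $P$ is empty, or it returns a vertex of $P$ which maximizes every admissible objective.

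If $A$ is $\Delta$-positive, then whenever $(q,s)$ is exchanged into a reference $K$, the point $x^K$ violates $q$ on side $s$.
\end{theorem}

The last assertion says that the rule is an exchange method in the classical sense. At each step one interpolates the bounds alternately on the reference, selects a violated index, and substitutes it for the neighbor of the same side. Our rule only specifies which violated index to select.

\subsection{The simplex rule}

Assume now that $P$ is bounded. Some of the bounds may be infinite. Let $I$ be a feasible signed basis with point $x$, let $i\in I$ be an index which is not aligned, and put $J=I\setminus i$. By \eqref{eq:edge}, the direction $d^J$ moves $x_i$ away from the side $\sigma_i$.

To \emph{release} $i$ is to move $x$ in this direction as far as possible within $P$, and then to choose an index $p$ such that $d_p^J\ne0$ and the new point touches $p$ on side $\eps(J,p)$. We allow $p=i$. Giving $p$ this side, we obtain a feasible signed basis $J\cup p$, in which $p$ is aligned.

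This is one pivot of the simplex method. It traverses an edge of $P$ or stays at a vertex, and it does not decrease an admissible objective. If $(A\mid A_{n+1})$ is $\Delta$-positive, then by \eqref{eq:objective} the indices which are not aligned are exactly those with an improving reduced cost.

\begin{definition}[Simplex rule]\label{def:simplex}
Start with a feasible signed basis $\{h_1>h_2>\dots>h_k\}$, and put $G=\emptyset$. For $h=h_1,\dots,h_k$ in turn, perform the following \emph{phase}.
\begin{enumerate}
\item If $h$ is aligned, add it to $G$ and end the phase. Otherwise put $i=h$.
\item Release $i$, and let $p$ be the index which enters.
\item If no element of $G$ lies strictly between $h$ and $p$, add $p$ to $G$ and end the phase. Otherwise let $i$ be the element of $G$ strictly between $h$ and $p$ which is closest to $p$. Replace $i$ by $p$ in $G$, and return to step (2).
\end{enumerate}
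\end{definition}

\begin{theorem}\label{th:simplex}
Assume that $P$ is bounded. From any feasible signed basis, the simplex rule is well defined and stops after at most $2(k-1)(n-k)+k$ pivots. It stops at a vertex which maximizes every admissible objective.
\end{theorem}

Neither theorem assumes nondegeneracy, and ties in the choice of $p$ may be broken arbitrarily.

\section{Analysis of the exchange rule}\label{sec:exchange}

\subsection{Correctness}

\begin{lemma}\label{lem:invariant}
Under the hypotheses of Theorem \ref{th:exchange}, the following hold.
\begin{enumerate}
\item Between stages, $K\subseteq S$ is a basis, $x=x^K$, and $x$ violates no index of $S$.
\item An exchange fails only if $P$ is empty.
\item A successful exchange in step (3) of stage $t$ replaces the left neighbor of $p$ if $p<t$, and the right neighbor of $p$ if $p>t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds at the start. Assume that it holds before stage $t$, and that $x$ violates $t$ on side $s$. If the exchange in step (1) fails, then $P$ is empty by Lemmas \ref{lem:neighbor}(2) and \ref{lem:certificate}(2). Otherwise we claim that the following hold each time step (2) begins.
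\begin{enumerate}
\item[(a)] We have $t\in K$ and $J=K\setminus t\subseteq S$. The point $x$ violates no index of $S$, and touches each $j\in J$ on side $\eps(K,j)$.
\item[(b)] We have $s=\eps(K,t)=\eps(J,t)$, and $x$ violates $t$ on side $s$.
\item[(c)] For some $i\in S$, the set $J\cup i$ is a basis.
\end{enumerate}
The first time, these follow from Lemma \ref{lem:neighbor}(1), where $i$ is the index that $t$ replaced.

Assume (a)--(c), and move in the direction $-d^J$. By \eqref{eq:edge} and (b), the quantity $sx_t$ decreases at the rate $\Delta_K\ge0$. The step length $\tau$ is finite. Indeed, when all bounds are finite this follows from (c), and when $A$ is $\Delta$-positive it follows from $\Delta_K>0$.

If the step ends with $x_t=\beta_t^s$, then $x_t$ has changed, so $\Delta_K>0$. Then $K$ is a basis and $x=x^K$, and (1) holds after the stage.

Otherwise $x$ still violates $t$ on side $s$, and the step was stopped by an index of $S$. By \eqref{eq:edge}, an index $p$ as in step (3) exists. Moreover $J\cup p$ is a basis, and $x$ is its point for the sides just assigned. If the exchange fails, the sides alternate along $K\cup p=(J\cup p)\cup t$. Then $P$ is empty by Lemma \ref{lem:certificate}(2).

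Suppose that the exchange succeeds. We have $\eps(K,p)=-\eps(J,p)$ for $p<t$, and $\eps(K,p)=\eps(J,p)$ for $p>t$. So Lemma \ref{lem:neighbor}(1) gives assertion (3). In particular the index $j$ which is replaced is not $t$. The same lemma shows that (a) and (b) persist. Property (c) persists with $i=j$, because $J\cup p$ is a basis.
\end{proof}

\subsection{The number of exchanges}

We now prove Theorem \ref{th:exchange}.

\begin{proof}
Write $K=\{\kappa_1<\dots<\kappa_k\}$, so that $a\le\kappa_a\le n-k+a$. Each successful exchange moves exactly one $\kappa_a$. The first exchange of stage $t$ moves some $\kappa_a$ to $t$, and the others are described by Lemma \ref{lem:invariant}(3). Hence, during stage $t$,
\begin{itemize}
\item a move to the right ends at a position which is at most $t$;
\item a move to the left starts at a position greater than $t$.
\end{itemize}
The stages are performed in increasing order. So once $\kappa_a$ has moved to the right, it is never again greater than the index of the current stage, and it never moves to the left again.

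Each $\kappa_a$ therefore makes at most $n-k$ moves to the left, followed by at most $n-k$ moves to the right. If $K_0=[k]$, it starts at its least possible value and makes no move to the left. This proves both bounds, and with them termination.

If no exchange fails, then at the end $S=[n]$ and $x=x^K\in P$. This point is optimal by Lemma \ref{lem:certificate}(1). The case of a failed exchange is Lemma \ref{lem:invariant}(2).

Finally, let $A$ be $\Delta$-positive. In step (1) we have $x=x^K$, so the last assertion is clear. In step (3), properties (a) and (b) give $x^K=x-\tau'd^J$ with $\tau'>0$. Since $x$ touches $p$ on the side $-\eps(J,p)$, equation \eqref{eq:edge} shows that $x^K$ violates $p$ on that side.
\end{proof}

\begin{remark}
One may also allow infinite bounds when $A$ is only $\Delta$-nonnegative. Replace them by $\pm\Omega$ for an indeterminate $\Omega$. Every quantity which depends on the bounds is affine in $\Omega$, and lexicographic comparison carries out the run for all sufficiently large $\Omega$ at once.
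\end{remark}

\subsection{Arbitrary objectives on the dual side}

Under duality, arbitrary bounds become an arbitrary objective.

\begin{corollary}\label{cor:dual}
Consider the program
\[
\min\{f^Ty\mid By=b,\ y\ge0\},
\]
where $B$ is a $k\times n$ matrix and $f\in\R^n$ is arbitrary. Suppose that $(B\mid b)$ becomes $\Delta$-positive after the signs of some columns of $B$ are changed. Then there is a simplex rule which, from any vertex, reaches an optimum or detects unboundedness in at most $2k(n-k)$ pivots. Each pivot strictly improves the objective.
\end{corollary}

\begin{proof}
Write $B_i=\sigma_iA_i$ and $b=A_{n+1}$, where $(A\mid A_{n+1})$ is $\Delta$-positive. The dual program maximizes $x_{n+1}$ over $x\in V$ subject to $\sigma_ix_i\le f_i$. This is a polyhedron $P$ in which $\beta_i^{\sigma_i}=\sigma_if_i$ and the opposite bounds are infinite.

By \eqref{eq:objective}, the basic solution of $By=b$ on a $k$-set $K$ is
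\[
y_i=\sigma_i\,\eps(K,i)\,\frac{\Delta_{(K\setminus i)\cup\{n+1\}}}{\Delta_K}\qquad(i\in K).
\]
Thus $K$ is feasible exactly when $\sigma_i=\eps(K,i)$ on $K$, that is, when $x^K$ is defined. In that case it is nondegenerate. The reduced cost of $q$ is $f_q-\sigma_qx_q^K$, which is negative exactly when $x^K$ violates $q$.

Run the exchange rule from the given vertex. By Theorem \ref{th:exchange}, each successful exchange brings in an index of negative reduced cost and produces another feasible basis. It is therefore a strictly improving pivot. If the rule returns a point, all reduced costs are nonnegative. If it reports that $P$ is empty, the program is unbounded by duality.
\end{proof}

\begin{example}
If $\sigma_i=(-1)^{n-i}$, the feasible bases are the sets $\{\kappa_1<\dots<\kappa_k\}$ with $n-\kappa_a\equiv k-a\pmod2$ for all $a$. The polyhedron then has $\binom{k+\lfloor(n-k)/2\rfloor}{k}$ vertices.
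\end{example}

\section{Analysis of the simplex rule}\label{sec:simplex}

\subsection{Correctness}

\begin{lemma}\label{lem:phase}
The simplex rule releases only indices which are not aligned. After the $m$th phase, the current basis is the disjoint union of $G$ and $\{h_{m+1},\dots,h_k\}$, and every element of $G$ is aligned.
\end{lemma}

\begin{proof}
We use induction on $m$. Put $h=h_m$ and $F=\{h_{m+1},\dots,h_k\}$, and assume that $h$ is not aligned. We claim that the following hold each time step (2) begins, where $J=F\cup G$.
\begin{enumerate}
\item[(a)] The current basis is $J\cup i$, the index $i$ is not aligned, and $h\notin J$.
\item[(b)] Each $g\in G$ has side $\sigma_g=\eps(J\cup h,g)$.
\end{enumerate}
The first time we have $i=h$, and both follow from the induction hypothesis.

After the pivot the basis is $J\cup p$, and $\sigma_p=\eps(J,p)$. For $g\in G$, the signs $\eps(J\cup p,g)$ and $\eps(J\cup h,g)$ differ exactly when $g$ lies strictly between $h$ and $p$. By (b), the elements of $G$ which are not aligned are precisely those lying strictly between $h$ and $p$. If there are none, then all of $G\cup p$ is aligned, as required at the end of the phase.

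Otherwise let $i'$ be the one closest to $p$, and put $J'=(J\setminus i')\cup p$. The basis is $J'\cup i'$, the index $i'$ is not aligned, and $p\ne h$. So (a) persists. No element of $G$ lies strictly between $i'$ and $p$, so (b) persists for the elements of $G\setminus i'$. Finally, $i'$ and $h$ are both smaller or both larger than $p$. Therefore $\eps(J'\cup h,p)=\eps(J,p)=\sigma_p$, and (b) holds for $p$.
\end{proof}

\subsection{The number of pivots}

We now prove Theorem \ref{th:simplex}.

\begin{proof}
During a phase with pivots put $K=J\cup h$, in the notation of the preceding proof. At all other times let $K$ be the current basis. Thus $K$ always has $k$ elements. Place a token on $h$ at the start of its phase, so that during the phase the tokens occupy $G\cup h$.

Call a pivot \emph{final} if it ends a phase. At a final pivot, move the token on $h$ to $p$. At any other pivot, move the token on $i'$ to $p$. By step (3) of the rule, no token ever passes over another.

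The \emph{level} of a token is the number of elements of $[n]\setminus K$ on its left. It lies between $0$ and $n-k$. Since tokens do not pass each other, a move changes the level of no other token. A move to the right raises the level of the moving token by at least one, and a move to the left lowers it by at least one.

A pivot which is not final moves a token from an earlier phase away from $h$. Since $h_1>h_2>\cdots$, a token which lies to the right of the current $h$ stays to the right of every later one. So after its own phase, each token makes some moves to the left, followed by some moves to the right. It makes at most $n-k$ of each kind, and the last token makes none.

There are thus at most $2(k-1)(n-k)$ pivots which are not final, and at most $k$ final ones. By Lemma \ref{lem:phase}, all indices are aligned at the end. The final vertex is optimal by Lemma \ref{lem:certificate}(1).
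\end{proof}

\begin{corollary}\label{cor:diam}
If $P$ is bounded and nonempty, its graph has diameter at most $k\bigl(2(k-1)(n-k)+k\bigr)$.
\end{corollary}

\begin{proof}
Let $v$ and $v'$ be vertices, and let $I$ be a signed basis with point $v'$. Take $p\in I$. The point $v'$ maximizes $\sigma_px_p$ over $P$. By Lemma \ref{lem:coordinate} and Theorem \ref{th:simplex}, a path with at most $2(k-1)(n-k)+k$ edges joins $v$ to the face $x_p=v'_p$. This face is again of the form $P$, with both bounds at $p$ equal to $v'_p$. Repeat the argument in the face with another element of $I$. After $k$ rounds we are at $v'$.
\end{proof}

\section{Best uniform approximation}\label{sec:cheb}

\subsection{Operation counts}

We count arithmetic operations and comparisons of real numbers, and assume that $n\geq2$. By the \emph{polynomial case} we mean that $A=(\xi_i^{a-1})_{a\in[k],\,i\in[n]}$ for given nodes $\xi_1<\dots<\xi_n$. This matrix is $\Delta$-positive, and $V$ consists of the value vectors of polynomials of degree less than $k$.

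\begin{proposition}\label{prop:cost}
The exchange rule can be carried out with $O(k^2n^2)$ operations, and with $O(kn^2)$ operations in the polynomial case.
\end{proposition}

\begin{proof}
Each execution of step (2) follows a successful exchange, so there are $O(kn)$ of them. Given a positive multiple of $d^J$, each costs $O(n)$.

In general we maintain the tableau $A_I^{-1}A$, where $I$ is the basis $J\cup i$ from property (c) in the proof of Lemma \ref{lem:invariant}. Up to the sign $\eps(J,i)$, the row indexed by $i$ is a positive multiple of $d^J$. The initial basis and tableau cost $O(k^2n)$. Successive bases differ in at most one element, so each update costs $O(kn)$.

In the polynomial case $d^J$ is a positive multiple of the vector with entries $\prod_{j\in J}(\xi_p-\xi_j)$. The initial point and the first such vector cost $O(kn)$. Successive sets $J$ differ in at most one element. When one element changes, we update each entry with one multiplication and one division, except for the entry at the departing index, which we compute directly. This costs $O(n)$.
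\end{proof}

\subsection{Minimizing the error}

Let $\ell\le u$ be finite, and let $w\in\R^n$ have nonnegative entries. For $\theta\ge0$ put
\[
P(\theta)=\{x\in V\mid \ell-\theta w\le x\le u+\theta w\}.
\]
If $\ell=u=f$ and all $w_i>0$, then the least $\theta$ with $P(\theta)\ne\emptyset$ is
\[
\min_{x\in V}\ \max_i\ \frac{|x_i-f_i|}{w_i}.
\]
Indices with $w_i=0$ impose side constraints on the approximation.

\begin{theorem}\label{th:cheb}
With $O(kn\log n)$ runs of the exchange rule, one can compute the least $\theta\ge0$ for which $P(\theta)$ is nonempty, together with a point of $P(\theta)$, or find that no such $\theta$ exists. In all this takes $O(k^2n^2\log n)$ exchanges and $O(k^3n^3\log n)$ operations. In the polynomial case it takes $O(k^2n^3\log n)$ operations.
\end{theorem}

\begin{proof}
We use parametric search \cite{Megiddo}. Call $\theta$ feasible if $P(\theta)\ne\emptyset$. The feasible values are the projection of a polyhedron, and $P(\theta)$ grows with $\theta$. So they form a closed ray or the empty set. One run of the exchange rule tests a given value. We test $\theta=0$ first, and may assume that it is infeasible.

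We maintain an interval $(\alpha,\gamma)$, initially $(0,\infty)$, such that $\alpha$ is infeasible and $\gamma$ is feasible or infinite. We simulate the exchange rule for all $\theta\in(\alpha,\gamma)$ at once, always taking the least possible $p$ in step (3). As long as the decisions made so far do not depend on $\theta$, neither do $K$, $S$ and $d^J$, and the point $x$ is an affine function of $\theta$. There are two kinds of decisions.
\begin{itemize}
\item Step (1) depends on the signs of two affine functions of $\theta$. We test those of their roots which lie in $(\alpha,\gamma)$, and shrink the interval accordingly.
\item In step (2), the length $\tau$ is the minimum of at most $n$ affine functions of $\theta$. The outcomes of steps (2) and (3) depend only on which of these attain the minimum. We compute the breakpoints of their lower envelope with $O(n\log n)$ operations. A binary search with $O(\log n)$ tests shrinks $(\alpha,\gamma)$ until it contains no breakpoint. The set of minimizers is then constant on the interval.
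\end{itemize}
There are at most $n$ decisions of the first kind, and at most $2k(n-k)$ of the second by Theorem \ref{th:exchange}. So we make $O(kn\log n)$ tests.

At the end, the rule gives the same answer for every $\theta\in(\alpha,\gamma)$. These values cannot be feasible, since then $\alpha$ would be feasible too. If $\gamma=\infty$, no value is feasible. Otherwise $\gamma$ is the least feasible value, and its test has produced a point of $P(\gamma)$. The operation counts follow from Proposition \ref{prop:cost}.
\end{proof}

\begin{remark}
The point $x$ is always the point of a signed basis, and the entries of the tableau are quotients of minors of $A$. Each tested value of $\theta$ is the root of an affine function obtained from these. Hence for rational input all numbers that occur, written in lowest terms, have polynomial encoding length.
\end{remark}

\begin{remark}\label{rem:open}
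We leave two questions open. First, Theorem \ref{th:simplex} allows arbitrary bounds and Corollary \ref{cor:dual} allows an arbitrary objective. We do not know a polynomial rule when $A$ is $\Delta$-nonnegative and both are arbitrary. Second, the algorithm of Theorem \ref{th:cheb} consists of several exchange sequences, each at a fixed error level. We do not know whether a best approximation can always be reached by a single Remez sequence of polynomial length along which the levelled error increases.
\end{remark}

\begin{thebibliography}{99}

\bibitem{APS} B.~Adcock, R.~Platte and A.~Shadrin, \emph{Optimal sampling rates for approximating analytic functions from pointwise samples}, arXiv:1610.04769.

\bibitem{AKS} I.~Adler, R.~Karp and R.~Shamir, \emph{A family of simplex variants solving an $m\times d$ linear program in expected number of pivot steps depending on $d$ only}, Math. Oper. Res. 11 (1986), 570--590.

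\bibitem{deBoor} C.~de Boor, \emph{Total positivity of the spline collocation matrix}, Indiana Univ. Math. J. 25 (1976), 541--551.

\bibitem{Chvatal} V.~Chv\'atal, \emph{Linear Programming}, W.~H.~Freeman, 1983.

\bibitem{DH} D.~Dadush and N.~H\"ahnle, \emph{On the shadow simplex method for curved polyhedra}, Discrete Comput. Geom. 56 (2016), 882--909.

\bibitem{GS} S.~Gass and T.~Saaty, \emph{The computational algorithm for the parametric objective function}, Naval Res. Logist. Quart. 2 (1955), 39--45.

\bibitem{Kalai} G.~Kalai, \emph{A subexponential randomized simplex algorithm}, Proc. 24th ACM Symposium on Theory of Computing (1992), 475--482.

\bibitem{Karlin63} S.~Karlin, \emph{Representation theorems for positive functions}, J. Math. Mech. 12 (1963), 599--617.

\bibitem{Karlin68} S.~Karlin, \emph{Total Positivity}, Vol.~I, Stanford University Press, 1968.

\bibitem{KM} V.~Klee and G.~Minty, \emph{How good is the simplex algorithm?}, in: Inequalities III, Academic Press, 1972, 159--175.

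\bibitem{KN} M.~G.~Krein and A.~A.~Nudel'man, \emph{The Markov Moment Problem and Extremal Problems}, Amer. Math. Soc., 1977.

\bibitem{MSW} J.~Matou\v{s}ek, M.~Sharir and E.~Welzl, \emph{A subexponential bound for linear programming}, Algorithmica 16 (1996), 498--516.

\bibitem{Megiddo} N.~Megiddo, \emph{Combinatorial optimization with rational objective functions}, Math. Oper. Res. 4 (1979), 414--424.

\bibitem{MZO} S.~Morozov, D.~Zheltkov and A.~Osinsky, \emph{Accelerated alternating minimization algorithm for low-rank approximations in the Chebyshev norm}, arXiv:2410.05247.

\bibitem{Orlin} J.~Orlin, \emph{A polynomial time primal network simplex algorithm for minimum cost flows}, Math. Programming 78 (1997), 109--129.

\bibitem{ORourke} J.~O'Rourke, \emph{An on-line algorithm for fitting straight lines between data ranges}, Comm. ACM 24 (1981), 574--578.

\bibitem{Postnikov} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

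\bibitem{Prekopa} A.~Pr\'ekopa, \emph{The discrete moment problem and linear programming}, Discrete Appl. Math. 27 (1990), 235--254.

\bibitem{Remez} E.~Remes, \emph{Sur le calcul effectif des polynomes d'approximation de Tchebichef}, C. R. Acad. Sci. Paris 199 (1934), 337--340.

\bibitem{Stiefel} E.~Stiefel, \emph{Note on Jordan elimination, linear programming and Tchebycheff approximation}, Numer. Math. 2 (1960), 1--17.

\bibitem{SP} \emph{Strongly polynomial linear programming in $O(nm^2+m^{50})$ operations}, preprint, arXiv:2612.15390.

\bibitem{Ye} Y.~Ye, \emph{The simplex and policy-iteration methods are strongly polynomial for the Markov decision problem with a fixed discount rate}, Math. Oper. Res. 36 (2011), 593--603.

\end{thebibliography}

\end{document}
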